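# Jacobians and Prym varieties inside smooth quartic hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Jacobian of every hyperelliptic curve of genus $g$ is an isogeny factor of the intermediate Jacobian of an explicit smooth quartic hypersurface of dimension $2g-1$. More generally, every smooth projective curve has a branched double cover whose Prym variety occurs in a smooth quartic hypersurface. Both statements hold for Chow motives and pass to tensor products. In consequence, the Hodge conjecture for smooth quartic hypersurfaces implies the Hodge conjecture for all products of hyperelliptic curves and of these Prym varieties.

## 1. Introduction

The cohomology of a Fermat variety is a sum of Hodge structures with complex multiplication, and its Hodge cycles are described by characters [Sh]. In degrees $3,4,6$ they are all combinations of linear cycles. Duque Franco and Villaflor [DV] found that their Hodge loci can nevertheless be pathological. It is natural to ask how complicated Hodge cycles become when we move away from the Fermat point, keeping the degree fixed and letting the dimension grow. This leads to the question of which motives occur in smooth hypersurfaces of a given degree.

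Smoothness is the main constraint. Every variety is birational to a singular hypersurface, and limits of smooth hypersurfaces generate all motives [Ay]. But smoothing a hypersurface changes its Hodge structure, and usually destroys its Hodge cycles. The classical constructions have other drawbacks. A hyperelliptic curve is a quotient of a smooth plane curve, but the degree of that curve grows with the genus. Hyperelliptic Jacobians and Prym varieties occur in intersections of two and three quadrics [Re, Be], but these are not hypersurfaces. Our first result shows that degree four is enough for every genus.

We work over $\mathbb C$. We write $h(X)$ for the rational Chow motive of $X$, and $\mathbb L$ for the Lefschetz motive.

**Theorem 1.1.** *Let $C$ be a double cover of $\mathbb P^1$ of genus $g\ge1$. Put $u_j=a_j^2+b_j^2$ and $v_j=a_j^2-b_j^2$. There are constants $\alpha_j,\beta_j,\gamma_j$ such that the quartic hypersurface*
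$$X=\Big\{x_0^4=\sum_{j=1}^g(\alpha_ju_j^2+\beta_jv_j^2)+2\sum_{j=1}^{g-1}\gamma_jv_ju_{j+1}\Big\}\subseteq\mathbb P^{2g}$$
*is smooth and $h^1(C)\otimes\mathbb L^{g-1}$ is a direct summand of $h(X)$. In particular, $J(C)$ is isogenous to an abelian subvariety of the intermediate Jacobian of $X$.*

The constants are given in (2) below. This linear system contains the Fermat quartic, at $\alpha_j=\beta_j=\frac12$ and $\gamma_j=0$.

The second result replaces $\mathbb P^1$ by an arbitrary curve.

**Theorem 1.2.** *Let $C$ be any smooth projective curve. There is a branched double cover $\widetilde C\to C$, with Prym variety $P\neq0$, and a smooth quartic hypersurface $X$ of some odd dimension $2m+1$, such that $h^1(P)\otimes\mathbb L^m$ is a direct summand of $h(X)$.*

The branch locus is described in §5. We know of no earlier construction of this kind for a general curve $C$, even if the degree of $X$ is unrestricted.

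**Theorem 1.3.** *Let $A_1,\dots,A_r$ be Jacobians as in Theorem 1.1, or Prym varieties constructed in Theorem 1.2. Then a Tate twist of $h^1(A_1)\otimes\dots\otimes h^1(A_r)$ is a direct summand of the motive of a smooth quartic hypersurface. Hence the Hodge conjecture for smooth quartic hypersurfaces implies the Hodge conjecture for $A_1\times\dots\times A_r$, and for every product of hyperelliptic curves.*

No genericity is assumed here. A proof of the Hodge conjecture for powers of Hodge generic hyperelliptic Jacobians has been announced in [OAI]. The special Jacobians may carry further Hodge cycles, and Theorem 1.3 transports all of them to smooth quartics.

These results fall short of reducing the whole Hodge conjecture to smooth hypersurfaces. Even for curves, we do not obtain $J(C)$ itself when $C$ is general. Remark 3.3 explains why our method needs the branched cover.

Two of our tools are classical. One is the passage from an intersection of quadrics to a double cover of a degeneracy locus, through the Cayley trick [Re, Be, Te]. The other is the construction of determinantal representations from the Szegő kernel [Fa, BV]. The new point is to use only quadrics of rank three in disjoint variables. Their common zero set is a finite quotient of an affine space, on which any further quadric becomes a quartic. Lemma 5.1 reduces quadrics of any rank to this case without creating singularities, at the price of a quadratic twist.

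The text is organized as follows. In §2 we compute motives of families of affine quadrics. In §3 we attach smooth quartics to suitable systems of quadrics. Theorems 1.1, 1.2 and 1.3 are proved in §4, §5 and §6.

## 2. Families of affine quadrics

We use the categories $DM(B)$ of constructible motives with rational coefficients [CD]. They satisfy proper base change, localization, homotopy invariance and étale descent. An object is zero if it vanishes at every geometric point of $B$.

For $p:T\to\operatorname{Spec}\mathbb C$ and $K\in DM(T)$, write $R\Gamma_c(T,K)=p_!K$ and $M_c(T)=p_!\mathbb Q$. Chow motives form a full subcategory of $DM(\mathbb C)$, closed under direct summands [Vo]. In it $h(X)=M_c(X)$ and $\mathbb L=M_c(\mathbb A^1)$. A superscript ${}^-$ denotes the anti-invariant summand of an involution.

Let $(Q_t)_{t\in B}$ be an algebraic family of quadratic forms on a vector space $U$. Consider
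$$\pi:\mathcal Q=\{(t,u)\in B\times U:\ Q_t(u)=1\}\longrightarrow B,\qquad K:=(\pi_!\mathbb Q)^-,$$
where the involution is $u\mapsto -u$. The formation of $K$ commutes with base change.

Where the rank is constant, the *discriminant* means that of the nondegenerate quotient of $Q_t$. Its square root defines an étale double cover $\widetilde B\to B$. We write $\mathcal D\in DM(B)$ for the anti-invariant part of the direct image of $\mathbb Q$ under this cover.

**Lemma 2.1.**

(i) *$K$ vanishes where the rank of $Q_t$ is even.*

(ii) *Suppose that $Q_t\simeq Q'_t\perp Q''_t$ over $B$, and that $B'=\{t:\operatorname{rank}Q'_t\text{ is odd}\}$ is locally closed. Then $R\Gamma_c(B',K)$ is a direct summand of $R\Gamma_c(B,K)$.*

(iii) *If $B$ is smooth and $Q_t$ has constant rank $2m+1$ and corank $c$, then $K\simeq\mathcal D\otimes\mathbb L^{m+c}$.*

*Proof.* Over a geometric point, write the form as $\sum_{i=1}^mx_iy_i$ or as $\sum_{i=1}^m x_iy_i+z^2$. The open part $x\ne0$ of the fibre is an affine bundle over $\mathbb A^m\setminus0$. It contributes nothing to $K$, because $-1$ acts trivially on the motives of $\mathbb A^m$ and of the origin. The closed part $x=0$ is empty if the rank is even, which gives (i).

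If the rank is odd, the closed part consists of two copies of $\mathbb A^{m+c}$ exchanged by $-1$. So the stalk of $K$ is $\mathbb L^{m+c}$. An isometry acts on this stalk by a rational number, which can be read in cohomology. The quadric is homotopy equivalent to the real unit sphere of the nondegenerate quotient, so this number is the determinant of the isometry on that quotient.

For (ii), let $\sigma$ be $-1$ on the first summand and $+1$ on the second. It splits $K$ as $K^{\sigma=1}\oplus K^{\sigma=-1}$. By the computation above, $K^{\sigma=1}$ vanishes on $B'$ and $K^{\sigma=-1}$ vanishes off $B'$. Thus $K^{\sigma=-1}$ is the extension by zero of $K|_{B'}$.

For (iii), the family is étale locally constant. Hence $K$ is étale locally $\mathbb L^{m+c}$, with transition maps given by the determinant. On a smooth base the unit object has no negative self-extensions, and its endomorphisms are the locally constant rational functions. So étale descent identifies $K$ with $\mathcal D\otimes\mathbb L^{m+c}$. ∎

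We say that a smooth locally closed subvariety $\Gamma\subseteq B$ is *selected* by the family if it is obtained from $B$ by finitely many steps $B\rightsquigarrow B'$ as in (ii), and $Q_t$ has constant odd rank on $\Gamma$. The orthogonal decomposition used in a step only needs to exist over the base of that step. In this situation
$$M_c(\widetilde\Gamma)^-\otimes\mathbb L^{m+c}\ \text{ is a direct summand of }\ R\Gamma_c(B,K).\tag{1}$$

## 3. The quartic associated to a system of quadrics

**Definition 3.1.** A *system* consists of a vector space $U=U_0\oplus U_1\oplus\dots\oplus U_k$, a quadratic form $Q$ on $U$, and nondegenerate quadratic forms $q_j$ on $U_j$ for $1\le j\le k$, where $\dim U_j\ge3$. Its family of quadrics is
$$Q_t=Q+t_1q_1+\dots+t_kq_k,\qquad t\in\mathbb A^k.$$
Put $Y_j=\{q_j=0\}\subseteq U_j$ and $Y=U_0\times Y_1\times\dots\times Y_k$. The *strata* of $Y$ are obtained by replacing each $Y_j$ by $\{0\}$ or by $Y_j\setminus0$. The system is *transverse* if the restriction of $Q$ to each stratum has no critical point other than the origin. It is *ternary* if $\dim U_j=3$ for all $j\geq1$.

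Concretely, $u\in Y$ is critical on its stratum if $\partial_{U_0}Q=0$ at $u$ and, for every $j\geq 1$ such that the $U_j$-component of $u$ is nonzero, there is a multiplier $\tau_j$ with $\partial_{U_j}(Q+\tau_jq_j)=0$ at $u$. By Euler's formula, $Q(u)=0$ at such a point.

Direct sums of transverse systems are transverse. Adding a coordinate $y$ to $U_0$ and the term $y^2$ to $Q$ also preserves transversality. We call this *adding a square*.

**Proposition 3.2.** *For a transverse ternary system there is a smooth quartic hypersurface $X\subseteq\mathbb P^N$, with $N=2k+\dim U_0$, such that $R\Gamma_c(\mathbb A^k,K)$ is a direct summand of $h(X)\otimes\mathbb L^k$.*

*Proof.* Choose coordinates with $q_j=u_j^2-v_j^2-w_j^2$. Let $s=\dim U_0$ and take general linear forms $\ell_1,\dots,\ell_s$ on $U$. They restrict to coordinates on $U_0$. By Bertini's theorem, $Q$ has no nonzero critical point on the intersection of a stratum with any collection of the hyperplanes $\ell_i=0$. Define $\Phi:\mathbb A^N\to Y$ by
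$$u_j=a_j^2+b_j^2,\qquad v_j=a_j^2-b_j^2,\qquad w_j=2a_jb_j,\qquad \ell_i=x_i^2.$$
This is the quotient by a linear action of $\{\pm1\}^{k+s}$. At each point, the image of $d\Phi$ is the tangent space to one of the intersections just mentioned. Hence the quartic form $W=Q\circ\Phi$ has no critical point except the origin, and $X=\{x_0^4=W\}$ is smooth.

Put $Z=Y\cap\{Q=1\}$, and project $\mathcal Q$ to $U$. Over $U\setminus Y$ we get an affine bundle of rank $k-1$. Over $Y$ we get $\mathbb A^k\times Z$. Both $M_c(U)$ and $M_c(Y)=\mathbb L^N$ are Tate motives on which $-1$ acts trivially, so $M_c(U\setminus Y)^-=0$. Therefore
$$R\Gamma_c(\mathbb A^k,K)=M_c(\mathcal Q)^-\simeq M_c(Z)^-\otimes\mathbb L^k.$$

Finally, $Z$ is a finite quotient of $\{W=1\}=X\setminus\{x_0=0\}$. The involution $-1$ of $Z$ lifts to the multiplication $\iota$ by $\sqrt{-1}$ on $\mathbb A^N$. So $M_c(Z)^-$ is a direct summand of $M_c(\{W=1\})^{\iota=-1}$. Since $\iota$ acts trivially on $X\cap\{x_0=0\}$, this last motive is $h(X)^{\iota=-1}$. ∎

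**Remark 3.3.** The cohomology of $h(X)^{\iota=-1}$ is pure and lies in a single degree. Suppose such a system selects an affine curve $\Gamma\not\simeq\mathbb A^1$. By (1), its discriminant cover must then be ramified at every puncture of $\Gamma$. This is why the method gives Prym varieties of branched covers.

## 4. Proof of Theorem 1.1

Label the $2g+2$ branch points of $C$ as $p_0,\dots,p_{g+1},z_1,\dots,z_g$. Choose a coordinate $x$ on $\mathbb P^1$ in which they are all finite. Set
$$T_j=\frac{x-z_j}{x-p_j},\qquad\alpha_j=-T_j(p_{j-1}),\qquad\beta_j=T_j(p_{j+1}),\qquad\gamma_j^2=(\beta_j-T_j)(\alpha_{j+1}+T_{j+1}).\tag{2}$$
We have $\operatorname{div}(\alpha_j+T_j)=p_{j-1}-p_j$ and $\operatorname{div}(\beta_j-T_j)=p_{j+1}-p_j$. So the last expression in (2) is a nonzero constant for $1\le j<g$.

Consider the ternary system with $U_0=0$, $k=g$, $q_j=u_j^2-v_j^2-w_j^2$ and
$$Q=\sum_{j=1}^g(\alpha_ju_j^2+\beta_jv_j^2)+2\sum_{j=1}^{g-1}\gamma_jv_ju_{j+1}.$$
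Its associated quartic is the one in the statement.

**The system is transverse.** Suppose there is a nonzero critical point. Call $j$ *active* if $(u_j,v_j,w_j)\ne0$. With the convention $v_0=u_{g+1}=0$, each active $j$ satisfies
$$(\alpha_j+\tau_j)u_j+\gamma_{j-1}v_{j-1}=0,\qquad(\beta_j-\tau_j)v_j+\gamma_ju_{j+1}=0,\qquad\tau_jw_j=0.\tag{3}$$
Let $\xi_j\in\mathbb P^1$ be the point where $T_j=\tau_j$. If $j$ is active and $u_jv_j=0$, then $w_j\neq0$, and so $\xi_j=z_j$.

Let $i$ be the first active index, and let $l\ge i$ be the first index with $v_lu_{l+1}=0$. The indices $i,\dots,l$ are all active. For $i\le j<l$, equations (3) give $(\beta_j-\tau_j)(\alpha_{j+1}+\tau_{j+1})=\gamma_j^2$. By (2) it follows that $\xi_i=\dots=\xi_l$. At the two ends, (3) gives
$$\xi_i=\begin{cases}p_{i-1}&\text{if }u_i\ne0,\\ z_i&\text{if }u_i=0,\end{cases}\qquad\qquad\xi_l=\begin{cases}p_{l+1}&\text{if }v_l\ne0,\\ z_l&\text{if }v_l=0.\end{cases}$$
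The branch points are distinct, so $i=l$ and $u_i=v_i=0$. Then $w_i=0$ too, which contradicts that $i$ is active.

**The selected curve.** The form $Q_t$ is the orthogonal sum of $2g+1$ blocks. They are $(\alpha_1+t_1)u_1^2$, $(\beta_g-t_g)v_g^2$, the $g$ forms $-t_jw_j^2$, and the $g-1$ binary forms
$$(\beta_j-t_j)v_j^2+2\gamma_jv_ju_{j+1}+(\alpha_{j+1}+t_{j+1})u_{j+1}^2.$$
Applying Lemma 2.1(ii) to each block selects the locus $\Gamma$ where all of them have rank one. By (2), the map $x\mapsto(T_1,\dots,T_g)$ identifies $\Gamma$ with the complement of the branch points in $\mathbb P^1$.

On $\Gamma$ the rank is $2g+1$ and the corank is $g-1$. Up to squares, the discriminant is $(\alpha_1+T_1)\prod_{j=1}^gT_j(\beta_j-T_j)$. Its divisor is
$$p_0+p_{g+1}-2p_1+\sum_{j=1}^g(z_j-p_j),$$
which is odd exactly at the branch points. Hence $\widetilde\Gamma$ is $C$ minus its ramification points, and $M_c(\widetilde\Gamma)^-=h^1(C)$. By (1) and Proposition 3.2, $h^1(C)\otimes\mathbb L^{2g-1}$ is a direct summand of $h(X)\otimes\mathbb L^g$. ∎

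## 5. Reduction to ternary systems and proof of Theorem 1.2

Take a transverse system with $\dim U_1\ge4$, and let $\langle\ ,\ \rangle$ be the bilinear form of $q_1$. Choose a nondegenerate plane $H\subseteq U_1$ and a constant $c$. Write the points of $U_1=H^\perp\oplus H$ as $(u',h)$.

We introduce new variables $h'\in H$ and $e,e'\in\mathbb C$, and define a new system:

- $h$ is moved to $U_0$;
- $U_1$ is replaced by the space of pairs $(u',e)$, with the form $q_1(u')+e^2$;
- a new summand $U_{k+1}$ consists of the pairs $(h',e')$, with the form $q_1(h')-e'^2$;
- $Q$ is replaced by $Q^+=Q+c\,q_1(h)+2\langle h,h'\rangle-ce^2+2ee'$.

The dimension of $U_1$ drops by one, and $\dim U_{k+1}=3$.

**Lemma 5.1.** *For general $H$, and then for general $c$, the new system is transverse. One step as in Lemma 2.1(ii) restricts its base to a copy of $\{t\in\mathbb A^k:t_1\ne c\}$. There its family is the orthogonal sum of $Q_t$ and a form of rank three whose discriminant is $t_1-c$ up to squares.*

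*Proof.* Write $t'=t_{k+1}$. The new family has the orthogonal summand
$$(t_1-c)e^2+2ee'-t'e'^2.$$
This has odd rank exactly when $t'=-1/(t_1-c)$, and then its discriminant is $t_1-c$. On that locus
$$c\,q_1(h)+2\langle h,h'\rangle+t'q_1(h')=t_1q_1(h)+t'q_1(h'+h/t').$$
This proves the last two assertions.

We turn to transversality. Let $R$ denote any stratum of $U_0\times Y_2\times\dots\times Y_k$. Let $L$ denote either isotropic line of $H$, and let $Y'$ be the set of nonzero isotropic vectors of $H^\perp$. We first prove two facts.

(a) *For general $H$, the function $Q$ has no critical point on $Y'\times L\times R$ or on $(L\setminus0)\times R$.*

Indeed, $Q=0$ defines a smooth hypersurface of $(Y_1\setminus0)\times R$, and $SO(q_1)$ acts transitively on $Y_1\setminus0$. By Kleiman's theorem [Kl], the projection of this hypersurface to $Y_1\setminus0$ is transverse to general translates of $Y'\times L$ and of $L\setminus0$. This is (a).

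(b) *For general $c$, the function $Q+cq_1$ has no nonzero critical point on $M\times R$, where $M$ is $U_1$, $Y'\times H$ or $H$.*

At a critical point we have $Q+cq_1=0$. If $q_1\ne0$ there, then $-c$ is one of the finitely many critical values of $Q/q_1$. If $q_1=0$, the point is critical for $Q$ on $Z\times R$, where $Z\subseteq M$ is one of $\{0\}$, $Y_1\setminus0$, $Y'\times L$ or $L\setminus0$. By transversality and (a), it is the origin. This proves (b).

Now take a critical point of the new system. Let $u\in U$ be its component in the old variables, and let $\nabla$ denote half the gradient with respect to $\langle\ ,\ \rangle$. At $u$ the function $Q$ is critical in the directions of $R$, and
$$\nabla_hQ+ch+h'=0.\tag{4}$$
If $(u',e)\ne0$, then $u'\ne0$, and for some $\tau$ we have
$$\nabla_{u'}Q+\tau u'=0,\qquad(\tau-c)e+e'=0.\tag{5}$$
If $(h',e')\ne0$, then $h'\ne0$, and for some $\tau'$ we have
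$$h=-\tau'h',\qquad e=\tau'e'.\tag{6}$$

Suppose first that $(h',e')=0$. If $(u',e)=0$, then $u$ is critical for $Q+cq_1$ on $H\times R$, so the point is the origin by (b). Otherwise (5) gives $\tau=c$ or $e=0$. Then $u$ is a nonzero critical point of $Q+cq_1$ on $U_1\times R$ or on $Y'\times H\times R$, contrary to (b).

Suppose now that $(h',e')\ne0$. Then $u\ne0$ by (4). There are three cases.

1. If $e'\ne0$ and $(u',e)\ne0$, then (5) and (6) give $(\tau-c)\tau'=-1$ and $h'=(\tau-c)h$. So $\nabla_hQ+\tau h=0$. Moreover $q_1(u')+q_1(h)=-e^2+\tau'^2e'^2=0$. Hence $u$ is critical for $Q$ on $(Y_1\setminus0)\times R$.
2. If $e'\ne0$ and $(u',e)=0$, then $\tau'=0$ and $h=0$. Hence $u$ is critical for $Q$ on $\{0\}\times R$.
3. If $e'=0$, then $e=0$ and $h'$ spans an isotropic line $L$. By (4) and (6), both $h$ and $\nabla_hQ$ lie in $L$. Hence $u$ is critical for $Q$ on $Y'\times L\times R$, on $(L\setminus0)\times R$, or on $\{0\}\times R$.

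Each case contradicts (a) or the transversality of the old system. ∎

Next we attach a transverse system to the curve $C$. Two general pencils in a sufficiently ample linear system give a map $(t_1,t_2):C\to\mathbb P^1\times\mathbb P^1$ that is birational onto a nodal curve $C_0$. Choose coordinates so that the two lines at infinity are transverse to $C_0$ and do not meet on $C_0$. The polar divisors $D_1,D_2$ of $t_1,t_2$ are then reduced and disjoint. The equation $f$ of $C_0$ has degree $r_1=\deg D_2$ in $t_1$ and degree $r_2=\deg D_1$ in $t_2$. We may assume $r_1,r_2\ge3$.

**Lemma 5.2.** *There is a transverse system with $U_0=0$, $k=2$ and $\dim U_j=r_j$, such that $\det Q_t=f$ up to a constant. The corank of $Q_t$ is one at the smooth points of $C_0\cap\mathbb A^2$ and two at the nodes. Modulo two, the divisor of the discriminant on $C$ is*
$$E+r_1D_1+r_2D_2,$$
*where $E$ is the sum of the preimages of the nodes.*

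*Proof.* Choose a theta characteristic $\theta$ with $H^0(C,\theta)=0$. One exists because the theta constants have no common zero. Let $S(x,y)$ be its Szegő kernel [Fa, Ch. II]. This is the antisymmetric section of $\theta\boxtimes\theta$ whose only pole is a simple pole of residue one along the diagonal. For every effective divisor $D$, restriction identifies $H^0(\theta(D))$ with $\theta(D)|_D$.

The product $S(x,y)(t_j(x)-t_j(y))$ is a symmetric tensor in $H^0(\theta(D_j))^{\otimes2}$. Its restriction to $D_j\times D_j$ is diagonal with nonzero entries, so it is nondegenerate. Hence there are bases $\phi$ of $H^0(\theta(D_2))$ and $\psi$ of $H^0(\theta(D_1))$ with
$$\begin{aligned}\phi(x)\cdot\phi(y)&=S(x,y)\,(t_2(x)-t_2(y)),\\ \psi(x)\cdot\psi(y)&=-S(x,y)\,(t_1(x)-t_1(y)).\end{aligned}\tag{7}$$

The entries of the column vector $\kappa=(\phi,\psi)$ form a basis of $H^0(\theta(D_1+D_2))$. This space contains the entries of $t_1\phi$ and $t_2\psi$. So there is a constant matrix $Q$ such that
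$$Q_t\kappa=0\ \text{ on }C,\qquad Q_t=Q+\operatorname{diag}(t_1I_{r_1},t_2I_{r_2}).$$
By (7), $\kappa(y)\cdot Q\kappa(x)$ is symmetric in $x$ and $y$, so $Q$ is symmetric. We take $q_1,q_2$ to be the standard forms. The polynomial $\det Q_t$ has bidegree $(r_1,r_2)$ and vanishes on $C_0$, so we may assume it equals $f$.

The corank of $Q_t$ is at most the multiplicity of $C_0$ at $t$. On the diagonal, (7) gives
$$(q_1(\kappa),q_2(\kappa))=(dt_2,-dt_1),\tag{8}$$
which is a nonzero conormal vector to the branch. So at a smooth point the kernel of $Q_t$ is spanned by $\kappa$. At a node with preimages $x,y$, the two conormal vectors are independent, so $\kappa(x),\kappa(y)$ is a basis of the kernel. By (7) this basis is orthogonal for both $q_1$ and $q_2$. In either case, (8) shows that $q_1$ and $q_2$ have no common nonzero zero on the kernel. This is transversality on the open stratum.

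A critical point on $(Y_1\setminus0)\times\{0\}$ would be an isotropic eigenvector of $Q|_{U_1}$. But $\det(Q|_{U_1}+t_1I)$ is the coefficient of $t_2^{r_2}$ in $f$, and it has simple roots by transversality at infinity. The eigenvectors therefore form an orthogonal basis, and none of them is isotropic. The same argument applies to $U_2$.

Finally, at a smooth point the adjugate matrix of $Q_t$ is $\rho\,\kappa\kappa^T$, where $\rho$ is a section of $\theta^{-2}$. Looking at a nonzero principal minor shows that $\rho$ is the discriminant up to squares. By (8), $\partial f/\partial t_1=\rho\,dt_2$. Thus $\rho^{-1}$ is the Poincaré residue form of $C_0$. By adjunction its divisor is $(r_1-2)D_1+(r_2-2)D_2-E$. ∎

*Proof of Theorem 1.2.* Start with the system of Lemma 5.2. Apply Lemma 5.1 to $U_j$ exactly $r_j-3$ times, for $j=1,2$. This gives a transverse ternary system.

Let $\varphi_j(t_j)=\prod(t_j-c)$, the product taken over the constants used for $U_j$. These constants are general. So we may assume that the zeros of $\varphi_1\varphi_2$ on $C$ are simple and lie off $E+D_1+D_2$.

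Perform the restrictions of Lemma 5.1 in reverse order. The base becomes $B=\{\varphi_1\varphi_2\ne0\}\subseteq\mathbb A^2$. Over $B$ the family is the orthogonal sum of $Q_t$ and a form of constant rank with discriminant $\varphi_1\varphi_2$. After adding a square if necessary, its rank at a general point of $B$ is even. By Lemma 5.2, the rank is then odd exactly on the smooth locus $\Gamma$ of $C_0\cap B$. One more application of Lemma 2.1(ii) selects $\Gamma$.

Modulo two, the divisor of the discriminant on $C$ is
$$E+r_1D_1+r_2D_2+\operatorname{div}(\varphi_1\varphi_2)\ \equiv\ E+D_1+D_2+(\text{zeros of }\varphi_1\varphi_2).$$
So $\widetilde\Gamma\to\Gamma$ extends to a double cover $\widetilde C\to C$ branched at every point of $C\setminus\Gamma$. The branch locus consists of the preimages of the nodes, together with $r_j-2$ fibres of each $t_j$. It has at least six points, so the Prym variety $P$ is nonzero, and $M_c(\widetilde\Gamma)^-=h^1(P)$.

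By (1) and Proposition 3.2, some $h^1(P)\otimes\mathbb L^m$ is a direct summand of $h(X)$ for a smooth quartic $X$. A smooth hypersurface has odd cohomology only in the middle degree, so $\dim X=2m+1$. ∎

## 6. Hodge cycles and proof of Theorem 1.3

For each $A_i$ we have constructed a transverse ternary system that selects a curve $\Gamma_i$ with $R\Gamma_c(\Gamma_i,\mathcal D_i)=h^1(A_i)$. Take the direct sum of these systems, and add a square if $r$ is even. The result is again transverse and ternary.

The steps that select $\Gamma_i$ can be carried out in the $i$-th summand. On $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ the total rank is constant and odd, so $\Gamma$ is selected. Its discriminant is the product of the discriminants of the summands. By the Künneth formula,
$$R\Gamma_c(\Gamma,\mathcal D)=h^1(A_1)\otimes\dots\otimes h^1(A_r).$$
By (1) and Proposition 3.2, a Tate twist of this motive is a direct summand of $h(X)$ for a smooth quartic $X$.

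The inclusion and the projection are algebraic correspondences. So every Hodge cycle in $H^1(A_1)\otimes\dots\otimes H^1(A_r)$ gives a Hodge cycle on $X$, and one is algebraic if and only if the other is.

Finally, the motive of $A_1\times\dots\times A_r$ is a sum of direct summands of tensor products of the $h^1(A_i)$, with repetitions allowed. Up to Tate twists, the same holds for a product of hyperelliptic curves. The last assertion follows. ∎

## References

[Ay] J. Ayoub, *The motivic vanishing cycles and the conservation conjecture*, in Algebraic cycles and motives, Vol. 1, Cambridge Univ. Press, 2007.

[Be] A. Beauville, *Variétés de Prym et jacobiennes intermédiaires*, Ann. Sci. École Norm. Sup. 10 (1977).

[BV] J. A. Ball and V. Vinnikov, *Zero-pole interpolation for matrix meromorphic functions on a compact Riemann surface and a matrix Fay trisecant identity*, Amer. J. Math. 121 (1999).

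[CD] D.-C. Cisinski and F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.

[DV] J. Duque Franco and R. Villaflor Loyola, *On fake linear cycles inside Fermat varieties*, Algebra Number Theory 17 (2023).

[Fa] J. Fay, *Theta functions on Riemann surfaces*, Lecture Notes in Math. 352, Springer, 1973.

[Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).

[OAI] OpenAI, *Abelian covers, Gale correspondences, and the Hodge conjecture for powers*, preprint, 2026, github.com/openai/math.

[Re] M. Reid, *The complete intersection of two or more quadrics*, thesis, Cambridge, 1972.

[Sh] T. Shioda, *The Hodge conjecture for Fermat varieties*, Math. Ann. 245 (1979).

[Te] T. Terasoma, *Complete intersections of hypersurfaces: the Fermat case and the quadric case*, Japan. J. Math. 14 (1988).

[Vo] V. Voevodsky, *Triangulated categories of motives over a field*, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.
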